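\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[letterpaper,centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qed}{\nolinebreak\hfill\vbox{\hrule\hbox{\vrule\kern3pt\vbox{\kern6pt}\kern3pt\vrule}\hrule}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\qed\par\medskip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of regularity in the obstacle problem\\ for a higher order fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Danielli, Haj Ali and Petrosyan that solutions of the obstacle problem for $(-\Delta)^s$, $1<s<2$, belong to $C^{1,1}_{\rm loc}\cap H^{1+s}_{\rm loc}$. Up to a bounded error, $-\Delta u$ is lower semi-continuous. On the open set where it is large, the gap between the solution and the obstacle is strictly superharmonic, and therefore positive. This observation and elementary bounds for the heat kernel give the theorem, with no use of the continuity principle or of the weighted biharmonic equation. The Laplacian of the obstacle only needs to be bounded from below. Finally, we read off from the Poisson formula the estimates in terms of the extension to the upper half-space, as well as the regularity of that extension.
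\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 35R35, 35R11, 35B65\\

\noindent{\bf Keywords:} Obstacle problem, Higher order fractional Laplacian, Heat kernel, Minimum principle.

\tableofcontents

\section{Introduction}

The regularity theory of the obstacle problem for $(-\Delta)^s$ with $0<s<1$, developed by Silvestre \cite{S} and by Caffarelli, Salsa and Silvestre \cite{CSS}, rests on the comparison principle. That principle fails for $s>1$. For the biharmonic operator, Frehse proved that solutions are in $H^3_{\rm loc}$ \cite{F1} and in $C^{1,1}_{\rm loc}$ \cite{F2}. Caffarelli and Friedman \cite{CF} approached the problem through potential theory, and Schild \cite{Sc1,Sc2} carried their method over to polyharmonic operators and thin obstacles. The range $1<s<2$ was treated by Danielli, Haj Ali and Petrosyan \cite{DHP}; see also the survey \cite{DH}. Our purpose is to give a simpler proof of their main result.

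Let $1<s<2$ and $n\geq1$. Two problems are studied in \cite{DHP}. In the first, one looks for a function $u$, vanishing at infinity, such that
\begin{equation}\label{prb1}
u\geq\psi,\quad(-\Delta)^su\geq0,\quad(u-\psi)(-\Delta)^su=0\quad\text{in }\R^n.
\end{equation}
In the second, $\Omega$ is a bounded domain, $u=0$ outside $\Omega$, and
\begin{equation}\label{prb2}
u\geq\psi,\quad(-\Delta)^su\geq f,\quad(u-\psi)\big((-\Delta)^su-f\big)=0\quad\text{in }\Omega.
\end{equation}
We treat them together, by setting $\Omega=\R^n$ and $f=0$ in the case of (\ref{prb1}). The solution is the minimizer of
\begin{equation}\label{functional}
I[v]:=\frac12[v]_s^2-\int_\Omega fv\,dx\quad\text{over}\quad\mathcal B:=\{v\in\mathcal H\mid v\geq\psi\text{ a.e.\ in }\Omega\},
\end{equation}
where the energy space $\mathcal H$ and its norm $[\cdot]_s$ are recalled in Section \ref{prelim}. We assume that $f\in L^2(\Omega)\cap L^\infty_{\rm loc}(\Omega)$, that $\psi\in L^1_{\rm loc}(\Omega)$, that the distribution $\Delta\psi$ is locally bounded from below, and that $\mathcal B$ is not empty.

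The estimates of \cite{DHP} involve the extension of $u$ to the upper half-space,
\begin{equation}\label{poisson}
U(x,y):=\int_{\R^n}P(z)\,u(x-yz)\,dz,\qquad P(z):=\frac{\gamma_{n,s}}{(1+|z|^2)^{\frac{n+2s}2}},\qquad\int_{\R^n}P=1.
\end{equation}
This is the higher order analogue of the Caffarelli--Silvestre extension \cite{CS}. It solves $\Delta_b^2U=0$, where $b:=3-2s$ and $\Delta_b:=\Delta+\frac by\partial_y$ (see \cite{Y,CM}), but we will only use the formula (\ref{poisson}). The result to be proved is the following.

\begin{theorem}\textup{(cf.\ \cite[Corollary 7.9, Theorems 8.1 and 8.2]{DHP})}\label{main}
The solution $u$ of (\ref{prb1}) or (\ref{prb2}) is in $C^{1,1}_{\rm loc}(\Omega)\cap H^{1+s}_{\rm loc}(\Omega)$. Moreover, if $B'_{2\rho}\subset\Omega$ and $\Delta\psi\geq-M$ in $B'_{2\rho}$, with $M\geq0$, then
\begin{equation}\label{main_est}
\|u\|_{C^{1,1}(B'_\rho)}+\|u\|_{H^{1+s}(B'_\rho)}\leq C(n,s,\rho)\,A,
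\end{equation}
where
$$
A:=M+\|f\|_{L^\infty(B'_{2\rho})}+\|y^{b/2}U\|_{L^2(B^+_{2\rho})}+\|y^{b/2}\nabla U\|_{L^2(B^+_{2\rho})}.
$$
\end{theorem}

The choice $M=\|\Delta\psi\|_{L^\infty}$ gives the estimates of \cite{DHP}. The proof given there writes $u$ locally as a Riesz potential of the measure $\mu=(-\Delta)^su-f$, plus a remainder which is controlled through the fundamental solution of $\Delta_b^2$ and integration by parts in the half-space. A pointwise representative of $u$ is shown to be continuous by the heredity and continuity principles of potential theory. Green's formula at contact points then bounds $\Delta u$ on $\supp\mu$, and a maximum principle spreads this bound. Lastly, one shows that $\mu$ has no atoms and differentiates the potential with the help of an approximate identity from \cite{S}.

We keep from \cite{CF,Sc1,DHP} the idea that everything follows from a bound on $\supp\mu$ for a potential $V$ of order $2s-2$. In particular, dominating the Hessian by $V$, and the Sobolev norm by $\int V\,d\mu$, goes back to Schild. The simplification comes from three changes.

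First, we do not estimate anything at contact points. We show instead that the open set where $V$ is large carries no mass: on that set $u-\psi$ is nonnegative and strictly superharmonic, so it is positive and the constraint is inactive. Since $u$ is never evaluated at a point, neither a representative of $u$ nor its continuity is needed.

Second, we replace the Riesz kernel by the heat semigroup formula for $(-\Delta)^{-s}$ (see for instance \cite{ST}), stopped at time $1$. The resulting kernel is positive in every dimension, and it is integrable together with its first two derivatives. Thus the remainder is estimated directly in $\R^n$, and potentials can be differentiated under the integral sign. To pass from $\supp\mu$ to the whole space we compare with a nearest point of the support, a classical device (see \cite[Chapter I]{L}) which takes one line.

Third, the regularity of $U$ is deduced from that of $u$ by means of (\ref{poisson}), so that the argument does not have to be repeated in the half-space. No result of \cite{DHP} is used, nor any other regularity theorem for variational inequalities.

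The plan of the paper is the following. Section \ref{prelim} introduces the function spaces and the kernels, and Section \ref{existence} records the existence of the solution and the two properties of it that we need. The regularity proof consists of the local representation in Section \ref{representation}, the $C^{1,1}$ bound in Section \ref{C11}, and the $H^{1+s}$ bound in Section \ref{H1s}. In Section \ref{extension} we put these bounds in the form (\ref{main_est}) and obtain the regularity of $U$.

Throughout, $B'_r$ and $B_r$ are open balls in $\R^n$ and $\R^{n+1}$, centered at the origin unless a center is indicated, and $B_r^+:=B_r\cap\{y>0\}$. On balls and half-balls we identify $C^{1,1}$ with $W^{2,\infty}$. The space $H^{1+s}(B'_r)$ consists of restrictions of functions in $H^{1+s}(\R^n)$. The letter $C$ denotes constants depending only on $n$, $s$ and on the radii and cut-off functions involved.

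\section{Fractional Sobolev spaces and the heat kernel}\label{prelim}

We write $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$ and
$$
\langle v,w\rangle_s:=(2\pi)^{-n}\int_{\R^n}|\xi|^{2s}\hat v\,\overline{\hat w}\,d\xi,\qquad[v]_s^2:=\langle v,v\rangle_s.
$$
For problem (\ref{prb2}), $\mathcal H$ is the space of functions in $H^s(\R^n)$ which vanish a.e.\ outside $\Omega$. For problem (\ref{prb1}), $\mathcal H=\dot H^s(\R^n)$ is the completion of $C_0^\infty(\R^n)$ under $[\cdot]_s$. This completion is a space of functions only if $n>2s$, which is therefore understood in the variational formulation of (\ref{prb1}), as it is in the Sobolev inequality of \cite[Section 2]{DHP}. By the Poincar\'e and Sobolev inequalities, $(\mathcal H,[\cdot]_s)$ is a Hilbert space, embedded in $L^2(\R^n)$ for (\ref{prb2}) and in $L^{2n/(n-2s)}(\R^n)$ for (\ref{prb1}).

In both cases $\mathcal H$ is contained in
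$$
\mathcal L:=\Big\{w\in L^2_{\rm loc}(\R^n)\ \Big|\ \int_{\R^n}|w(x)|(1+|x|)^{-n-2s}\,dx<\infty\Big\}.
$$
If $w\in C_0^\infty(\R^n)$, then applying $-\Delta$ to the singular integral formula for $(-\Delta)^{s-1}w$ gives
\begin{equation}\label{far}
(-\Delta)^sw(x)=c_{n,s}\int_{\R^n}\frac{w(z)}{|x-z|^{n+2s}}\,dz\quad\text{for }x\notin\supp w.
\end{equation}
Hence $\zeta\mapsto\int w\,(-\Delta)^s\zeta$ defines the distribution $(-\Delta)^sw$ for every $w\in\mathcal L$, and (\ref{far}) remains true for such $w$ by Fubini's theorem. For $w\in\mathcal H$ this distribution is $\zeta\mapsto\langle w,\zeta\rangle_s$.

Let $p_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ be the heat kernel, and for $\alpha>0$ set
$$
K_\alpha(x):=\frac1{\Gamma(\alpha)}\int_0^1t^{\alpha-1}p_t(x)\,dt.
$$
This function is positive and integrable. Outside any neighborhood of the origin it agrees with a Schwartz function.

\begin{lemma}\label{kernel}
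The kernels $K_\alpha$ have the following properties.
\begin{enumerate}[i)]
\item $\hat K_\alpha(\xi)$ is comparable to $(1+|\xi|^2)^{-\alpha}$, and $0\leq1-|\xi|^{2\alpha}\hat K_\alpha(\xi)\leq C_\alpha e^{-|\xi|^2/2}$.
\item $K_s\in W^{2,1}(\R^n)$ and $-\Delta K_s=K_{s-1}-p_1/\Gamma(s)$.
\item If $x\neq0$ and $|x'|\leq2|x|$, then $|D^jK_s(x)|\leq C\big(1+K_{s-1}(x')\big)$ for $j=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{pf}
Part i) follows from
$$
\Gamma(\alpha)\hat K_\alpha(\xi)=\int_0^1t^{\alpha-1}e^{-t|\xi|^2}dt=|\xi|^{-2\alpha}\int_0^{|\xi|^2}t^{\alpha-1}e^{-t}dt.
$$
For $0<t\leq1$, $j\leq2$ and $|x'|\leq2|x|$ we have
$$
|D^jp_t(x)|\leq Ct^{-1}p_{2t}(x)\leq Ct^{-1}p_{8t}(x').
$$
Since $s>1$, the first inequality shows that the integral defining $K_s$ converges in $W^{2,1}$. Using $\Delta p_t=\partial_tp_t$ and integrating by parts in $t$, we get ii). The second inequality gives $|D^jK_s(x)|\leq C\int_0^8t^{s-2}p_t(x')\,dt$, which implies iii).
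\end{pf}

\section{Existence and uniqueness of solutions}\label{existence}

\begin{theorem}
The functional $I$ has exactly one minimizer $u$ in $\mathcal B$.
\end{theorem}

\begin{pf}
Let $v_f\in\mathcal H$ represent the bounded linear functional $v\mapsto\int_\Omega fv$. Then $I[v]=\frac12[v-v_f]_s^2-\frac12[v_f]_s^2$, so $u$ is the projection of $v_f$ onto the nonempty closed convex set $\mathcal B$.
\end{pf}

\begin{lemma}\label{weak}
The minimizer $u$ has the following properties.
\begin{enumerate}[i)]
\item $u\geq\psi$ a.e.\ in $\Omega$, and $\mu:=(-\Delta)^su-f$ is a nonnegative Radon measure on $\Omega$.
\item If $u-\psi$ has a positive essential infimum on an open ball $D\subset\Omega$, then $\mu(D)=0$.
\end{enumerate}
\end{lemma}

\begin{pf}
If $u+t\zeta\in\mathcal B$ for all small $t>0$, then differentiating $I[u+t\zeta]$ at $t=0$ gives
\begin{equation}\label{varineq}
\langle u,\zeta\rangle_s-\int_\Omega f\zeta\,dx\geq0.
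\end{equation}
This applies to every nonnegative $\zeta\in C_0^\infty(\Omega)$ and, in the situation of ii), to every $\zeta\in C_0^\infty(D)$.
\end{pf}

The proofs of the regularity theorems use only i) and ii). They are therefore valid, in every dimension, for any $u\in\mathcal L$ with these two properties.

\section{A local representation of the solution}\label{representation}

Fix a ball $B'_{2\rho}\subset\Omega$ in which $f$ is bounded and $\Delta\psi\geq-M$. After a dilation we may assume that $\rho=3$. Let $u_1:=u\mathbf 1_{B'_5}$ and $g:=(-\Delta)^s(u-u_1)$. By (\ref{far}), $g$ is bounded in $B'_4$, so that
$$
N:=M+\|f\|_{L^\infty(B'_4)}+\|g\|_{L^\infty(B'_4)}+\|u\|_{L^2(B'_5)}<\infty.
$$
The distribution $T:=(-\Delta)^su_1$ satisfies
\begin{equation}\label{T}
\|T\|_{H^{-2s}(\R^n)}\leq CN,\qquad T=\mu+f-g\quad\text{in }B'_4.
\end{equation}

\begin{lemma}\label{rep}
Let $0<r<4$, and let $\eta\in C_0^\infty(B'_4)$ satisfy $0\leq\eta\leq1$ and $\eta=1$ near $\overline{B'_r}$. Then $\int\eta\,d\mu\leq CN$, and
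$$
u=K_s*(\eta\mu)+R\quad\text{a.e.\ in }B'_r,\qquad\text{where}\quad\|R\|_{W^{2,\infty}(\R^n)}+\|R\|_{H^{1+s}(\R^n)}\leq CN.
$$
\end{lemma}

\begin{pf}
The first claim follows by testing (\ref{T}) with $\eta$. Also by (\ref{T}),
$$
u_1-K_s*(\eta\mu)=(u_1-K_s*T)+K_s*\big((1-\eta)T\big)+K_s*\big(\eta(f-g)\big).
$$
Fix $m$ so large that $H^m\subset W^{2,\infty}\cap H^{1+s}$. The first term on the right has Fourier transform $(1-|\xi|^{2s}\hat K_s)\hat u_1$, so its $H^m$-norm is at most $CN$ by Lemma \ref{kernel} i). In the second term, $(1-\eta)T$ is supported at a positive distance from $B'_r$. We may thus replace $K_s$ by a Schwartz function without changing this term in $B'_r$, and then its $H^m$-norm is at most $C\|T\|_{H^{-2s}}\leq CN$. The third term is bounded by $CN$ in $W^{2,\infty}$ because $K_s\in W^{2,1}$, and in $H^{2s}\subset H^{1+s}$ by Lemma \ref{kernel} i).
\end{pf}

From now on we fix such a cut-off $\eta$ for $r=3$, and we set $\nu:=\eta\mu$. Then $\nu(\R^n)\leq CN$, and to estimate $u$ in $B'_3$ it suffices to estimate $K_s*\nu$.

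\section{$C^{1,1}_{\rm loc}$-regularity of the solution}\label{C11}

The next lemma is the only place where the obstacle enters. It plays the role of \cite[Theorem 2.2]{CF} and of \cite[Lemmas 7.1, 7.2 and 7.4]{DHP}.

\begin{lemma}\label{key}
At every point of $\supp\nu$ we have $K_{s-1}*\nu\leq CN$.
\end{lemma}

\begin{pf}
Choose $r<4$ with $\supp\eta\subset B'_r$, and a cut-off $\tilde\eta$ for this $r$ as in Lemma \ref{rep}. The function
$$
V:=K_{s-1}*(\tilde\eta\mu):\R^n\to[0,\infty]
$$
is integrable, it is lower semi-continuous by Fatou's lemma, and $V\geq K_{s-1}*\nu$. Lemma \ref{rep}, Lemma \ref{kernel} ii) and the inequality $\Delta\psi\geq-M$ give a constant $C_0$ such that
$$
-\Delta(u-\psi)\geq V-C_0N\quad\text{in }B'_r,
$$
in the sense of distributions. Suppose that $V(x_0)>C_0N$ at some $x_0\in B'_r$. By lower semi-continuity there are $\epsilon,\delta>0$ with $-\Delta(u-\psi)\geq2n\epsilon$ in $B'_{2\delta}(x_0)\subset B'_r$. Since $u-\psi\geq0$, the minimum principle for the Laplacian, applied to mollifications of $u-\psi$, yields
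$$
u-\psi\geq\epsilon\,(\delta^2-|x-x_0|^2)\quad\text{a.e.\ in }B'_\delta(x_0).
$$
Hence $\mu(B'_{\delta/2}(x_0))=0$ by Lemma \ref{weak} ii), and $x_0\notin\supp\nu$.
\end{pf}

\begin{theorem}\label{C11_thm}
The solution $u$ is in $C^{1,1}_{\rm loc}(\Omega)$. More precisely, $\|u\|_{C^{1,1}(B'_3)}\leq CN$.
\end{theorem}

\begin{pf}
By Lemma \ref{rep} we only have to bound $K_s*\nu$ in $W^{2,\infty}$, and we may assume $\nu\neq0$. Given $x\in\R^n$, let $x_0$ be a point of $\supp\nu$ nearest to $x$. Then $|x_0-z|\leq2|x-z|$ for all $z\in\supp\nu$. Lemmas \ref{kernel} and \ref{key} give, for $j\leq2$ and a.e.\ $x$,
$$
|D^j(K_s*\nu)(x)|\leq\int|D^jK_s(x-z)|\,d\nu(z)\leq C\int\big(1+K_{s-1}(x_0-z)\big)\,d\nu(z)\leq CN,
$$
as required.
\end{pf}

\section{$H^{1+s}_{\rm loc}$-regularity of the solution}\label{H1s}

\begin{theorem}\label{H1s_thm}
The solution $u$ is in $H^{1+s}_{\rm loc}(\Omega)$. More precisely, $\|u\|_{H^{1+s}(B'_3)}\leq CN$.
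\end{theorem}

\begin{pf}
By Fubini's theorem, $(2\pi)^{-n}\int e^{-t|\xi|^2}|\hat\nu|^2\,d\xi=\int p_t*\nu\,d\nu$. We multiply by $t^{s-2}/\Gamma(s-1)$, integrate over $0<t<1$, and use Lemma \ref{key} to obtain
\begin{equation}\label{energy}
(2\pi)^{-n}\int_{\R^n}\hat K_{s-1}|\hat\nu|^2\,d\xi=\int K_{s-1}*\nu\,d\nu\leq CN^2.
\end{equation}
By Lemma \ref{kernel} i), $(1+|\xi|^2)^{1+s}\hat K_s^2\leq C\hat K_{s-1}$. Therefore $\|K_s*\nu\|_{H^{1+s}(\R^n)}\leq CN$, and we conclude with Lemma \ref{rep}.
\end{pf}

This proves the first assertion of Theorem \ref{main}. The next two remarks, which are not used later, explain why it is an interior and local statement.

\begin{remark}\rm
For problem (\ref{prb2}), the conclusions in \cite{DHP} are written with $\R^n$ in place of $\Omega$, but they have to be read inside $\Omega$. Indeed, $(-\Delta)^s(1-|x|^2)_+^s$ is a positive constant in $B'_1$, see \cite[Theorem 3]{DKK}. If $f$ is this constant, $\Omega=B'_1$ and $\psi=0$, then the solution is $(1-|x|^2)_+^s$, which is neither $C^{1,1}$ nor $H^{1+s}$ across $\partial B'_1$.
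\end{remark}

\begin{remark}\rm
The theorems of \cite{DHP} are local, while its abstract mentions $H^{1+s}(\R^n)$. Consider (\ref{prb1}) with a compactly supported obstacle and $u\not\equiv0$. Then $[u]_{1+s}<\infty$, but $u\in H^{1+s}(\R^n)$ if and only if $n>4s$.

To see this, let $\Phi=c|x|^{2s-n}$ be the fundamental solution of $(-\Delta)^s$. For test functions $\zeta\geq0$ and $0\leq\chi\leq1$, inequality (\ref{varineq}) applied to $(1-\chi)(\Phi*\zeta)$ gives $\int u\zeta\geq\int\chi\,(\Phi*\zeta)\,d\mu$. Hence $u\geq\Phi*\mu\geq c'(1+|x|)^{2s-n}$ for some $c'>0$. In particular $u\notin L^2$ if $n\leq4s$, and $\supp\mu\subset\supp\psi$ by Lemma \ref{weak} ii). A finite partition of unity and (\ref{energy}) now give $\mu\in H^{1-s}(\R^n)$. The remaining claims follow from $\hat u=|\xi|^{-2s}\hat\mu$, since $\hat\mu$ is bounded.
\end{remark}

\section{Regularity of the extension problem}\label{extension}

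We keep the normalization $\rho=3$. Note that $A$ is finite: each of $u$ and $\nabla u$ lies in some $L^q(\R^n)$ with $q\geq2$, and by (\ref{poisson}) so do $U(\cdot,y)$ and $\nabla U(\cdot,y)$, uniformly in $y$.

To compare $N$ with $A$, we must control the contribution of the distant values of $u$ by a local norm of $U$. We do this with the classical mean value property of axially symmetric potentials \cite{W}, in one extra variable.

\begin{lemma}\label{tail}
Let $0<r<r'\leq6$, let $v\in L^2(\R^n)$ agree with $u$ in $B'_{r'}$, and let $W$ be the extension (\ref{poisson}) of $v$. Then $U-W=y^{2s}G$ in $B^+_{r'}$, where $G\in C^\infty(B_{r'})$ and
$$
\|G\|_{C^3(B_r)}\leq C\big(A+\|v\|_{L^2(\R^n)}\big).
$$
Moreover, $(-\Delta)^s(u-v)=(c_{n,s}/\gamma_{n,s})\,G(\cdot,0)$ in $B'_{r'}$.
\end{lemma}

\begin{pf}
In the ball $D\subset\R^{n+2}$ of radius $r'$ about the origin, consider the smooth function
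$$
H(x,y,\tau):=\gamma_{n,s}\int_{\R^n}\frac{(u-v)(z)}{(|x-z|^2+y^2+\tau^2)^{\frac{n+2s}2}}\,dz,
$$
and set $G(x,y):=H(x,y,0)$. The two identities in the statement are (\ref{poisson}) and (\ref{far}).

Differentiation of the kernel shows that $\nabla\cdot(|\tau|^{2s}\nabla H)=0$. By the divergence theorem, the $|\tau|^{2s}$-weighted mean of $H$ over a sphere in $D$ centered on $\{\tau=0\}$ does not depend on the radius. Take a smooth radial function $\omega$ on $\R^{n+2}$, supported in the ball of radius $r'-r$, with $\int|\tau|^{2s}\omega=1$. Then
$$
G(X)=\int_D\omega(Z-X,\tau)\,H(Z,\tau)\,|\tau|^{2s}\,dZ\,d\tau\quad\text{for }X\in B_r.
$$
We let the derivatives in $X$ fall on $\omega$, and use polar coordinates in the $(y,\tau)$-plane, to find
$$
\|G\|_{C^3(B_r)}\leq C\int_D|\tau|^{2s}|H|=C\int_{B^+_{r'}}y^{2s+1}|G|=C\int_{B^+_{r'}}y\,|U-W|.
$$
Since $y\leq Cy^{b/2}$ in $B_6^+$ and $\|W(\cdot,y)\|_{L^2}\leq\|v\|_{L^2}$, the estimate follows.
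\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By Theorems \ref{C11_thm} and \ref{H1s_thm}, it remains to check that $N\leq CA$. We have $U(\cdot,y)\to u$ in $L^2(B'_5)$ as $y\to0$, and $B'_5\times(0,1)\subset B_6^+$. Hence
$$
\|u\|_{L^2(B'_5)}\leq\int_0^1\Big(\|U(\cdot,y)\|_{L^2(B'_5)}+\|U_y(\cdot,y)\|_{L^2(B'_5)}\Big)\,dy\leq CA,
$$
where we used the Cauchy--Schwarz inequality and $b<1$. Lemma \ref{tail} with $v=u_1$, $r=4$ and $r'=5$ then gives $\|g\|_{L^\infty(B'_4)}\leq CA$.
\end{pf}

Finally, we recover \cite[Theorems 9.2, 9.3 and Corollary 9.4]{DHP}.

\begin{theorem}
In the setting of Theorem \ref{main},
$$
\|U\|_{C^{1,1}(B^+_{\rho/2})}+\|y^{b/2}D^3U\|_{L^2(B^+_{\rho/2})}+\|y^{b/2}\nabla\Delta_bU\|_{L^2(B^+_{\rho/2})}\leq C(n,s,\rho)\,A.
$$
\end{theorem}

\begin{pf}
Differentiating the kernel $y^{2s}(|x|^2+y^2)^{-(n+2s)/2}$, one finds that $\Delta U=(2s-1)U_y/y$ (cf.\ \cite{CG}). Thus $\Delta_bU=\frac2{2s-1}\Delta U$, and it suffices to bound the first two terms.

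Let $v:=\chi u$, where $\chi\in C_0^\infty(B'_3)$ equals $1$ in $B'_2$. By (\ref{main_est}), $v$ is bounded by $CA$ in $C^{1,1}(\R^n)$ and in $H^{1+s}(\R^n)$. Lemma \ref{tail} gives $U=W+y^{2s}G$ with $\|G\|_{C^3(B_{3/2})}\leq CA$. The term $y^{2s}G$ satisfies both bounds, because $2s>2$ and $y^b(y^{2s-3})^2=y^{2s-3}$ is integrable at $0$. As for $W$, formula (\ref{poisson}) yields
$$
\|W\|_{C^{1,1}(\R^{n+1}_+)}\leq C\|v\|_{C^{1,1}(\R^n)}\int_{\R^n}(1+|z|)^2P(z)\,dz\leq CA,
$$
again because $2s>2$.

For the third derivatives, we write $P=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t}p_{1/(4t)}\,dt$. The Fourier transform of $W$ in $x$ is then $\varphi(y|\xi|)\hat v(\xi)$, where
$$
\varphi(r):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t}e^{-r^2/4t}\,dt.
$$
By Minkowski's inequality and scaling,
$$
\|r^{b/2}\varphi^{(j)}\|_{L^2(0,\infty)}\leq C\int_0^\infty t^{(s-j)/2}e^{-t}\,dt<\infty\quad\text{for }0\leq j\leq3.
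$$
Plancherel's theorem and the substitution $r=y|\xi|$ now give
$$
\int_{\R^{n+1}_+}y^b|D^3W|^2\,dx\,dy\leq C\int_{\R^n}|\xi|^{5-b}|\hat v|^2\,d\xi\leq CA^2,
$$
since $5-b=2(1+s)$.
\end{pf}

\end{document}
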